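\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand\Q{\mathbb Q}\newcommand\Z{\mathbb Z}\newcommand\C{\mathbb C}
\newcommand\I{\mathbb I}\newcommand\Qb{\overline{\mathbb Q}}
\newcommand\cO{\mathcal O}\newcommand\cV{\mathcal V}\newcommand\cG{\mathcal G}
\newcommand\gp{\mathfrak p}\newcommand\gP{\mathfrak P}
\newcommand\f{\mathbf f}\newcommand\bT{\mathbf T}\newcommand\bA{\mathbf A}
\newcommand\bM{\mathbf M}\newcommand\bN{\mathbf N}\newcommand\bU{\mathbf U}
\newcommand\bS{\mathbf S}\newcommand\bW{\mathbf W}\newcommand\bX{\mathbf X}
\DeclareMathOperator\Sel{Sel}\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Hom{Hom}\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Ind{Ind}\DeclareMathOperator\ad{ad}
\DeclareMathOperator\rk{rank}\DeclareMathOperator\cork{corank}
\DeclareMathOperator\Frob{Frob}\DeclareMathOperator\trdeg{trdeg}
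\DeclareMathOperator\Frac{Frac}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thA}{Theorem A}\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}\newtheorem*{stS}{Statement (S)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Hida families passing through weight one]{Selmer groups over arbitrary number fields for Hida families passing through weight one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be odd, and let $\f$ be a cuspidal Hida family with a classical weight one specialization that is not induced from a real quadratic field in which $p$ splits. For every number field $F$, we prove that all but finitely many members of $\f$ have cotorsion Selmer group over $F(\mu_{p^\infty})$, with bounded $\lambda$-invariant, and likewise for each symmetric power. This gives Mazur's finite generation conjecture over $F$ for almost all the abelian varieties of the family. Under local conditions at $p$, we then show that almost all of them have finite Mordell--Weil group over $F$, and we prove the Galois form of Hida's non-abelian Leopoldt conjecture over $F$ for almost all members of a non-CM family. The results depend on the weak $p$-adic Schanuel conjecture, a proof of which has been announced by OpenAI.
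\end{abstract}
\maketitle

\section*{Introduction}

Let $f$ be a newform of weight at least $2$, ordinary at an odd prime $p$, and let $F$ be a number field. Mazur and Greenberg \cite{Maz,Gr1,Gr2} predict that the Selmer group of $f$ over $F_\infty=F(\mu_{p^\infty})$ is a cotorsion Iwasawa module. In weight $2$, this implies that the abelian variety $A_f$ has a finitely generated group of points over $F_\infty$. For $F$ abelian over $\Q$, the conjecture is a theorem of Kato and Rohrlich \cite{Ka,Ro}. Some non-abelian fields can be reached through other Euler systems, given the non-vanishing of an $L$-value (see for instance \cite{KLZ}), or through Kida's formula, given $\mu=0$ \cite{HM}. For a general $F$ no Euler system is available, and the $L$-function of a non-CM form over $F$ is not even known to have a meromorphic continuation.

In weight one, Selmer groups are governed by units. Maksoud \cite{Mak} and Greenberg--Vatsal \cite{GV} used this to prove cotorsion theorems for irreducible Artin motives over the cyclotomic tower of $\Q$, by transcendence methods. Our aim is first to bound such Selmer groups over every number field, and then to carry the bounds along a Hida family to motives of infinite image.

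Our transcendence input is the weak $p$-adic Schanuel conjecture.

\begin{stS}
If the $p$-adic logarithms of non-zero algebraic numbers $\alpha_1,\dots,\alpha_m$ are linearly independent over $\Q$, then they are algebraically independent over $\Q$.
\end{stS}

A proof has been announced by OpenAI \cite[Theorem 1.1]{OAI}. We take the statement and the attribution from \cite[\S3]{Sh}, and we have not checked that proof. Theorems A, B and C all depend on (S), which enters only in Section \ref{sec:transc}. The reader may regard it as a hypothesis, as in \cite[Th\'eor\`eme A]{Mak}.

\subsection*{Cyclotomic aspects}

Let $\f$ be a primitive cuspidal Hida family of tame level $N$. An arithmetic point $y$ gives a newform $f_y$ of weight at least $2$ and its Galois representation $V_y$. By a \emph{weight one point} we mean a point at which the trace of the Galois representation of $\f$ becomes the character of an Artin representation $\rho$, possibly reducible. We call the point \emph{admissible} unless $\rho$ is induced from a character of a real quadratic field in which $p$ splits. For regular cuspidal points, this is the condition under which the eigencurve is \'etale over weight space \cite{BD}.

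We write $\lambda(F,V)$ for the corank, over the coefficient ring, of the Greenberg--Selmer group of $V$ over $F_\infty$ (Definition \ref{def:sel}). It is finite exactly when that group is cotorsion over the Iwasawa algebra. ``Almost all'' means all but finitely many.

\begin{thA}[= Theorem \ref{th:A}]
Assume that $\f$ has an admissible weight one point, and let $F$ be any number field.
\begin{enumerate}
\item[(i)] For each $n\ge1$ there is a constant $C$ such that $\lambda(F,\Sym^nV_y)\le C$ for almost all arithmetic points $y$. In particular, these Selmer groups are cotorsion.
\item[(ii)] There is a constant $C'$ such that, for almost all $y$ of weight $2$, the group $A_{f_y}(F_\infty)$ is finitely generated, of rank at most $C'\dim A_{f_y}$.
\end{enumerate}
\end{thA}

For odd $n$, part (i) is Greenberg's conjecture for the critical twists of $\Sym^nf_y$ over $F$. For CM motives, there are cotorsion theorems over multiple $\Z_p$-extensions with arbitrary Artin twists; see \cite[Proposition 4.2]{HO}. We know of no earlier result covering all number fields for a family without complex multiplication.

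Working over $F$ amounts to replacing $\rho$ by $\rho\otimes\Ind_F^\Q1$. This representation is reducible in general, and its local condition at $p$ does not respect its decomposition, so the theorem of \cite{Mak} does not apply. We prove instead (Theorem \ref{th:artin}) that for any Artin representation $V$ with an algebraic local condition $V^+$, and any complex conjugation $c$,
\[
\dim\Sel(F,V)\le\dim H^0(F,V)+r_1\dim(V^+\cap V^{c=-1})+r_2\dim(V^+\cap cV^+).
\]
Thus the single condition $V^+\cap cV^+=0$ deals with all number fields at once. The proof compares $p$-adic logarithms with real ones, as in the classical deduction of Leopoldt's conjecture from (S). A variant in the cyclotomic tower allows transcendental $V^+$, which may arise at irregular weight one points. Admissibility provides a lattice in the family for which the condition holds (Proposition \ref{prop:lattice}). Control theorems in the style of Mazur and Greenberg finish the proof.

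\subsection*{Finite level: rational points and deformations}

Call a weight one point \emph{irregular cuspidal} if $\rho$ is irreducible and is scalar on the decomposition group at $p$.

\begin{thB}[= Theorem \ref{th:B}]
Assume that $\f$ has an admissible weight one point which is not irregular cuspidal, and let $F$ be any number field. Then the Bloch--Kato Selmer group $H^1_f(F,V_y)$ vanishes for almost all arithmetic points $y$. For almost all $y$ of weight $2$, the group $A_{f_y}(F)$ is finite, and so is the $\gP$-primary part of the Tate--Shafarevich group of $A_{f_y}$ over $F$. Here $\gP$ is the prime of the Hecke field determined by $y$.
\end{thB}

Trivial zeros at the weight one point are allowed, and $F$ may contain the field cut out by $\rho$. For example, suppose that $-1$ is not a power of $p$ modulo $N$. We then obtain a single sequence of non-CM quotients $A_n$ of $J_1(Np^n)$ such that, for every $F$, the group $A_n(F)$ is finite once $n$ is large (Corollary \ref{cor:J}).

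Hida \cite{Hi2} conjectured that nearly ordinary families for $\mathrm{GL}_2$ over $F$ have codimension exactly $r_2$ in weight space. This is known as the non-abelian Leopoldt conjecture. Calegari and Mazur \cite{CM} studied its Galois counterpart near Artin representations, using consequences of (S). The inequality above gives it at cohomological points.

\begin{thC}[= Theorem \ref{th:C}]
Assume that $\f$ is not a CM family and has an admissible weight one point. Let $F$ be a number field such that $\rho$ is non-scalar on the decomposition group of each $p$-adic place of $F$. Then, for almost all arithmetic points $y$, one has $H^1_f(F,\ad^0V_y)=0$, and the nearly ordinary deformation space of $V_y|_{G_F}$ with fixed determinant is smooth of dimension $r_1+r_2$. It embeds in weight space with codimension $r_2$.
\end{thC}

Over totally real and CM fields, adjoint Selmer groups are accessible by automorphy lifting \cite{NT}. Theorem C puts no condition on the infinite places. It applies, for instance, to the $23$-adic family of Ramanujan's $\Delta$ over every field unramified at $23$.

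We do not settle the conjectures of Mazur and Greenberg in full. The finite exceptional sets depend on $F$ and are not determined, so we cannot treat a prescribed elliptic curve. Families without a weight one point are also beyond the method.

\subsection*{Notations}

\textit{Fields and embeddings:} We fix $\iota_p:\Qb\hookrightarrow\Qb_p$, with decomposition group $G_p\subset G_\Q$. On $\Qb^\times$, $\log_p$ is the Iwasawa logarithm composed with $\iota_p$. A \emph{complex conjugation} is an element $c\in G_\Q$ induced by some embedding $\iota_\infty:\Qb\hookrightarrow\C$; this embedding is not fixed. A number field $F$ has signature $(r_1,r_2)$. We put $F_n=F(\mu_{p^n})$ for $1\le n\le\infty$, and $\Gamma_n=\Gal(F_\infty/F_n)\simeq\Z_p$ for finite $n$. The number of $p$-adic places of $F_\infty$ is finite and is denoted by $s$.

\textit{Cohomology:} $\Sigma$ is a finite set of places containing $p$, $\infty$, and the primes ramified in the fields and representations at hand. We write $H^i(F,-)$ for the continuous cohomology of $G_{F,\Sigma}=\Gal(\Q_\Sigma/F)$. Frobenius elements are arithmetic.

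\textit{Duality:} $M^\vee$ is the Pontryagin dual of $M$, and $V^*$ is the linear dual of $V$.

\section{Greenberg--Selmer groups in a $p$-adic family}

\subsection{Selmer groups and $\lambda$-invariants}

A \emph{stabilization} of a $G_{\Q,\Sigma}$-module $M$ is any $G_p$-stable submodule $M^+$. For a $p$-adic place $v$ of a field $F\subset\Q_\Sigma$, choose $g\in G_\Q$ such that $\iota_p\circ g^{-1}$ induces $v$. Put $G_v=G_F\cap gG_pg^{-1}$, with inertia subgroup $I_v$, and put $M_v^+=gM^+$ and $M_v^-=M/M_v^+$.

\begin{definition}\label{def:sel}
The Selmer group of $(M,M^+)$ over $F$ is
\[
\Sel(F,M)=\ker\Big[H^1(F,M)\longrightarrow\prod_{v\mid p}H^1(I_v,M_v^-)\Big].
\]
Let $V$ be a stabilized representation of dimension $d$ over a finite extension $L$ of $\Q_p$. Let $T$ be a stable lattice, and stabilize $A=V/T$ by the image of $V^+$. For a number field $F$ we put
\[
\lambda(F,V)=\dim_L\big(\Sel(F_\infty,A)^\vee\otimes_\Z\Q\big)\in\Z_{\ge0}\cup\{\infty\}.
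\]
\end{definition}

The group $\Sel$ does not depend on the elements $g$, and $\lambda$ does not depend on $T$. We impose nothing at $\Sigma\smallsetminus\{p\}$, so our bounds apply \emph{a fortiori} to Greenberg's Selmer group. The module $\Sel(F_\infty,A)^\vee$ is finitely generated over $\cO_L[[\Gamma_1]]$, and it is torsion if and only if $\lambda(F,V)$ is finite. Restriction shows that $\lambda(F,V)\le\lambda(F',V)$ for a finite extension $F'/F$.

\begin{lemma}\label{lem:layers}
The invariant $\lambda(F,V)$ is finite if and only if $\dim\Sel(F_n,V)$ is bounded in $n$. Moreover $\dim\Sel(F_n,V)\le\lambda(F,V)+2sd$ for all finite $n$.
\end{lemma}

\begin{proof}
Replacing $I_v$ by $G_v$ in the definition lowers each of $\dim\Sel(F_n,V)$ and $\cork\Sel(F_n,A)$ by at most $sd$. After this change the two numbers are equal. So they differ by at most $sd$.

The map $H^1(F_n,A)\to H^1(F_\infty,A)^{\Gamma_n}$ is onto, with kernel of corank at most $d$. The corresponding maps for the inertia groups also have kernels of corank at most $d$. Hence
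\[
\big|\cork\Sel(F_\infty,A)^{\Gamma_n}-\dim\Sel(F_n,V)\big|\le2sd .
\]
The corank on the left is at most $\lambda(F,V)$, and it is unbounded in $n$ if $\Sel(F_\infty,A)$ is not cotorsion.
\end{proof}

\subsection{Specialization over the cyclotomic tower}

Let $\I$ be the integral closure of $\Z_p[[X]]$ in a finite extension of its fraction field. A \emph{point} is a $\Z_p$-algebra map $y:\I\to\Qb_p$. Its kernel $\gp_y$ has height one, and the localization $\I_y$ is a discrete valuation ring whose residue field $L_y$ is finite over $\Q_p$. A non-zero element of $\I$ vanishes at finitely many points.

A \emph{family} of rank $d$ is a finitely generated torsion-free $\I$-module $\bT$ of rank $d$, with a continuous action of $G_{\Q,\Sigma}$ and a stabilization $\bT^+$ such that $\bT/\bT^+$ is torsion-free. Its fibre $V_y=\bT\otimes_\I L_y$ is stabilized by $V_y^+=\bT^+\otimes_\I L_y$.

\begin{proposition}\label{prop:cyc}
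If $\lambda(F,V_x)$ is finite for one point $x$, then there is a constant $C$ such that $\lambda(F,V_y)\le C$ for almost all points $y$.
\end{proposition}

\begin{proof}
Put $\bM=\Hom_\I(\bT,\I)$ and $\bN=\Hom_\I(\bT/\bT^+,\I)\subset\bM$. Let $\bA=\bM^\vee$, stabilized by $\bA^+=(\bM/\bN)^\vee$. The modules $\bA$, $\bA^+$ and $\bA/\bA^+$ are $\I$-divisible. By Nakayama's lemma, $\bX=\Sel(F_\infty,\bA)^\vee$ is finitely generated over $\I[[\Gamma_1]]\simeq\I[[t]]$, say by $r$ elements.

Let $y$ be any point, and let $\pi\in\I$ be a uniformizer of $\I_y$. We have exact sequences
\begin{gather*}
0\to H^0(F_\infty,\bA)/\pi\to H^1(F_\infty,\bA[\pi])\to H^1(F_\infty,\bA)[\pi]\to0,\\
0\to H^0(I_v,\bA_v^-)/\pi\to H^1(I_v,\bA_v^-[\pi])\to H^1(I_v,\bA_v^-)[\pi]\to0 .
\end{gather*}
After localization at $\gp_y$, the dual of each $H^0$ is generated by at most $d$ elements. So the localized dual of each left-hand term has dimension at most $d$ over $L_y$.

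The image of $\bM$ in $V_y^*$ is a lattice, whose Pontryagin dual is a submodule $V_y/T$ of $\bA[\pi]$. Some element of $\I\smallsetminus\gp_y$ multiplies $\bA[\pi]$ into $V_y/T$, and $\bA^+[\pi]$ into the image of $V_y^+$. Therefore the localized dual of $\Sel(F_\infty,\bA[\pi])$ has dimension $\lambda(F,V_y)$. By the snake lemma, $\lambda(F,V_y)$ and $\dim\bX\otimes_\I L_y$ are either both infinite, or differ by at most $sd$.

At $x$, it follows that $\bX/\gp_x\bX$ is torsion over $(\I/\gp_x)[[t]]$. Fitting ideals commute with base change, so $\bX$ is killed by a non-zero series $D=\sum d_it^i\in\I[[t]]$. Choose $m$ such that $d_0,\dots,d_m$ generate the ideal of all the coefficients. For almost all $y$, the series $y(D)$ is non-zero, and its coefficients attain their least valuation at an index $\le m$. Weierstrass preparation then gives $\dim\bX\otimes_\I L_y\le rm$. We may take $C=rm+sd$.
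\end{proof}

\subsection{Specialization at finite level}

Let $F$ be a number field, and let $\cG$ be $G_{F,\Sigma}$ or some $G_v$. Let $\bM$ be a finitely generated torsion-free $\I$-module with a continuous action of $\cG$. The groups $H^i(\cG,\bM)$ are finitely generated over $\I$ \cite[\S4.2]{Ne}. Multiplication by a uniformizer $\pi\in\I$ of $\I_y$ gives exact sequences
\begin{equation}\label{eq:spec}
0\to H^i(\cG,\bM)\otimes L_y\to H^i(\cG,\bM\otimes L_y)\to\big(H^{i+1}(\cG,\bM)\otimes\I_y\big)[\pi]\to0 .
\end{equation}

Suppose that a family $\bT$ has a second $G_p$-stable submodule $\bT^0\supset\bT^+$, with $\bT/\bT^0$ torsion-free and $\bT^0/\bT^+$ unramified. Let $\Sel'(F,V_y)$ be the space of classes whose image in $H^1(G_v,V_{y,v}^-)$ comes from an unramified class of $V^0_{y,v}/V^+_{y,v}$, for every $v\mid p$. It is contained in $\Sel(F,V_y)$, with equality if $\bT^0=\bT$.

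\begin{proposition}\label{prop:fin}
Assume that $H^0(F,\bT)=0$. Let $x$ be a point such that $H^0(G_v,V_x/V^0_{x,v})=0$ for all $v\mid p$. Then, for almost all points $y$,
\[
\dim\Sel'(F,V_y)\le\dim\Sel(F,V_x)-\dim H^0(F,V_x).
\]
\end{proposition}

\begin{proof}
Put $\bU_v=\bT_v^0/\bT_v^+$. Let $P_v$ be the cokernel of
\[
H^1_{\rm ur}(G_v,\bU_v)=\bU_v/(\Frob_v-1)\bU_v\longrightarrow H^1(G_v,\bT_v^-),
\]
and let $\bS$ be the kernel of the localization map $\beta:H^1(F,\bT)\to\bigoplus_{v\mid p}P_v$.

By \eqref{eq:spec} with $i=0$, the torsion-free module $H^0(G_v,\bT/\bT_v^0)$ is zero, and $H^1(G_v,\bT/\bT_v^0)\otimes\I_x$ is torsion-free. We therefore have an exact sequence
\[
0\to H^1(G_v,\bU_v)/H^1_{\rm ur}(G_v,\bU_v)\to P_v\to H^1(G_v,\bT/\bT_v^0).
\]
Its first term embeds in $\Hom(I_v,\bU_v)$. Hence $P_v\otimes\I_x$ is torsion-free.

Consequently $\bS\otimes\I_x$ is a direct summand of $H^1(F,\bT)\otimes\I_x$ and contains its torsion submodule. By \eqref{eq:spec} with $i=0$, that submodule needs exactly $\dim H^0(F,V_x)$ generators. By \eqref{eq:spec} with $i=1$, the space $\bS\otimes L_x$ embeds in $H^1(F,V_x)$, and its image lies in $\Sel(F,V_x)$. Thus
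\[
\rk_\I\bS+\dim H^0(F,V_x)=\dim\bS\otimes L_x\le\dim\Sel(F,V_x).
\]

For almost all $y$, the modules $H^2(F,\bT)$ and $H^2(G_v,\bT_v^-)$ become free over $\I_y$, and so do the source, target and cokernel of $\beta$. For such $y$, \eqref{eq:spec} identifies $\Sel'(F,V_y)$ with $\ker(\beta\otimes L_y)$, whose dimension is $\rk_\I\bS$.
\end{proof}

\section{Selmer group of an Artin representation over a number field}

\subsection{Definition and main result}

Let $V$ be a stabilized representation of dimension $d$ with finite image. We extend scalars to $\Qb_p$. We say that $(V,V^+)$ is \emph{defined over} a subfield $k\subset\Qb_p$ if $V$ has a $G_\Q$-stable $k$-structure for which $V^+$ is rational. We call $V^+$ \emph{algebraic} if one can take $k=\iota_p(\Qb)$.

\begin{theorem}\label{th:artin}
Let $c$ be any complex conjugation and $F$ any number field.
\begin{enumerate}
\item[(i)] If $V^+$ is algebraic, then $\dim\Sel(F,V)\le b(F,V)$, where
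\[
b(F,V)=\dim H^0(F,V)+r_1\dim(V^+\cap V^{c=-1})+r_2\dim(V^+\cap cV^+).
\]
\item[(ii)] If $V^+\cap cV^+=0$, then $\lambda(F,V)$ is finite, whether or not $V^+$ is algebraic.
\end{enumerate}
\end{theorem}

Note that $V^+\cap V^{c=-1}\subset V^+\cap cV^+$. For the proof, fix a finite Galois extension $H\subset\Q_\Sigma$ of $\Q$ containing $F$, $\mu_p$ and the field cut out by $V$. It is totally imaginary. Put $G=\Gal(H/\Q)$, $\Delta=\Gal(H/F)$ and $E=\cO_H^\times$, and let
\[
\Phi=\{\varphi:G\to V\ \mid\ \varphi(\delta g)=\delta\varphi(g)\text{ and }\varphi(g)\in gV^+\text{ for all }\delta\in\Delta,\ g\in G\}.
\]

\subsection{Class field theory}

The following description parallels that of \cite[\S2.4]{Mak}.

\begin{lemma}\label{lem:cft}
The space $\Sel(F,V)$ embeds in the space of $\varphi\in\Phi$ such that
\[
\sum_{g\in G}\log_p(g^{-1}\varepsilon)\,\varphi(g)=0\qquad\text{for all }\varepsilon\in E .
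\]
\end{lemma}

\begin{proof}
Restriction identifies $H^1(F,V)$ with the space of continuous $\Delta$-equivariant homomorphisms $G_{H,\Sigma}\to V$. These are unramified away from $p$. Compose such a homomorphism with the reciprocity map on $U=(\cO_H\otimes\Z_p)^\times$. This gives an equivariant map $\xi:U\to V$ which kills $E$. It determines the homomorphism, because the class group is finite.

For $g\in G$, let $\ell_g:U\to\Qb_p$ be the continuous extension of $u\mapsto\log_p(g^{-1}u)$. The logarithm identifies $U\otimes_\Z\Q$ with $H\otimes\Q_p$, so the $\ell_g$ form a basis of the continuous homomorphisms $U\to\Qb_p$. Write $\xi=\sum_g\ell_g\,\varphi(g)$. Equivariance means that $\varphi(\delta g)=\delta\varphi(g)$.

Let $w$ be the place of $H$ induced by $\iota_p\circ g^{-1}$, and let $U_w$ be the corresponding factor of $U$. The functions $\ell_h$ for which $\iota_p\circ h^{-1}$ induces $w$ are linearly independent on $U_w$, and the others vanish there. For a Selmer class we have $\xi(U_w)\subset gV^+$. Hence $\varphi(g)\in gV^+$.
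\end{proof}

\subsection{Comparison with real logarithms}

\begin{proposition}\label{prop:compare}
Suppose that $(V,V^+)$ is defined over a countable field $k$. Let $E'\subset E$ be a $G$-stable subgroup, with basis $\varepsilon_1,\dots,\varepsilon_m$ modulo torsion. If the numbers $\log_p\varepsilon_i$ are algebraically independent over $k$, then
\[
\dim\Sel(F,V)\le b(F,V)+d\cdot\rk(E/E').
\]
\end{proposition}

\begin{proof}
Let $V_k$ and $\Phi_k$ be the $k$-structures. For a field $K\supset k$ and a homomorphism $\ell:E'\to K$, consider
\[
R(\ell):\Phi_k\otimes K\to\Hom(E',V_k\otimes K),\qquad
\varphi\mapsto\Big(\varepsilon\mapsto\sum_g\ell(g^{-1}\varepsilon)\varphi(g)\Big).
\]
Its matrix entries are fixed $k$-linear forms in $\ell(\varepsilon_1),\dots,\ell(\varepsilon_m)$. By hypothesis, a minor that vanishes for $\ell=\log_p$ vanishes identically.

Choose any embedding $k\hookrightarrow\C$ and an embedding $\iota_\infty$ inducing $c$. Put $\ell_\infty(\varepsilon)=\log|\iota_\infty\varepsilon|$. With Lemma \ref{lem:cft} we obtain
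\[
\dim\Sel(F,V)\le\dim\ker R(\log_p)\le\dim\ker R(\ell_\infty)\le\dim Z+d\cdot\rk(E/E'),
\]
where $Z$ is the space of $\varphi\in\Phi_k\otimes\C$ such that $\sum_g\ell_\infty(g^{-1}\varepsilon)\varphi(g)=0$ for all $\varepsilon\in E$. It remains to show that $\dim Z\le b(F,V)$. We now work with $V_k\otimes\C$, which does not change the dimensions occurring in $b(F,V)$.

The function $\varepsilon\mapsto\ell_\infty(g^{-1}\varepsilon)$ depends only on the coset $g\langle c\rangle$, and these cosets index the infinite places of $H$. By Dirichlet's unit theorem, the only linear relation between these functions is that their sum is zero. So for $\varphi\in Z$, the vector
\[
z(\varphi)=\varphi(g)+\varphi(gc)
\]
is independent of $g$. It is therefore fixed by $\Delta$, and the linear map $z$ has rank at most $\dim H^0(F,V)$.

Suppose that $z(\varphi)=0$. Then $\varphi$ is determined by its values on representatives $g$ of $\Delta\backslash G/\langle c\rangle$, which is the set of infinite places of $F$. For each such $g$,
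\[
g^{-1}\varphi(g)=-g^{-1}\varphi(gc)\in V^+\cap cV^+ .
\]
If the place is real, then $gcg^{-1}\in\Delta$, so $\varphi(gc)=gcg^{-1}\varphi(g)$. In that case $g^{-1}\varphi(g)$ lies in $V^+\cap V^{c=-1}$. Summing over the places gives the bound.
\end{proof}

\subsection{Proof of Theorem \ref{th:artin}}\label{sec:transc}

A unit whose $p$-adic logarithm is zero is a root of unity. By (S), the logarithms of multiplicatively independent units are therefore algebraically independent over $\Q$, hence over $\iota_p(\Qb)$. Part (i) follows from Proposition \ref{prop:compare} with $E'=E$.

For (ii), choose a finitely generated field $k$ over which $(V,V^+)$ is defined. Let $E_n$ be the unit group of $H_n=H(\mu_{p^n})$, and put $K_n=\Q(\log_pE_n)$. By (S), $\trdeg(K_n/\Q)=\rk E_n$. The non-negative integers $\trdeg(kK_n/K_n)$ are non-increasing in $n$, so they are constant from some $n_0$ on. For $n\ge n_0$, additivity of transcendence degrees gives
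\[
\trdeg(kK_n/kK_{n_0})=\rk E_n-\rk E_{n_0}.
\]

Let $E'_n$ be the kernel of the norm $E_n\to E_{n_0}$. It is stable under $\Gal(H_n/\Q)$, and $E'_n\otimes\Q$ is a complement to $E_{n_0}\otimes\Q$ in $E_n\otimes\Q$. The logarithms of a basis of $E'_n$ modulo torsion generate $kK_n$ over $kK_{n_0}$, and their number equals the transcendence degree. So they are algebraically independent over $k$.

Apply Proposition \ref{prop:compare} with $H_n$ in the role of both $F$ and $H$. Since $V^+\cap cV^+=0$, we obtain
\[
\dim\Sel(H_n,V)\le d+d\cdot\rk E_{n_0}\qquad(n\ge n_0).
\]
By Lemma \ref{lem:layers}, $\lambda(H,V)$ is finite, and hence so is $\lambda(F,V)$. \qed

\section{Iwasawa theory of Hida families passing through weight one}

\subsection{Hida families}\label{sec:hida}

Let $\f=\sum a_nq^n\in\I[[q]]$ be a primitive cuspidal Hida family of tame level $N$. By Hida and Wiles \cite{Hi1,Wi}, it has a two-dimensional Galois representation $\cV$ over $\Frac\I$ with the following properties.
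\begin{itemize}
\item It is odd, absolutely irreducible and unramified outside $Np$, and it acts continuously on a finitely generated $\I$-lattice.
\item $\Frob_\ell$ has trace $a_\ell$ for $\ell\nmid Np$, and the determinant has infinite order.
\item There is a $G_p$-stable line $\cV^+$ with unramified quotient.
\end{itemize}
Any stable lattice $\bT\subset\cV$ is a family, with $\bT^+=\bT\cap\cV^+$. At an arithmetic point $y$ of weight $k\ge2$, the fibre $V_y$ is Deligne's representation attached to $f_y$. It is de Rham and irreducible, and so it does not depend on $\bT$. An open subgroup of inertia acts on $V_y^+$ by the $(k-1)$-st power of the cyclotomic character.

For an unramified local representation, $H^1_f$ equals $H^1_{\rm ur}$ \cite[\S3]{BK}. Applying this to $V_{y,v}^-$, we get for every number field $F$
\begin{equation}\label{eq:BK}
H^1_f(F,V_y)\subset\Sel(F,V_y).
\end{equation}

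Let $y$ have weight $2$, and let $K$ be the Hecke field of $f_y$. We choose $A=A_{f_y}$ in its isogeny class with an action of $\cO_K$, normalized so that $V_y\simeq V_\gP A\otimes L_y$. By \cite[Example 3.11]{BK}, the Kummer map embeds $A(F)\otimes_{\cO_K}K_\gP$ in $H^1_f(F,V_\gP A)$. The cokernel is the rational $\gP$-adic Tate module of the Tate--Shafarevich group.

We call $\f$ \emph{non-CM} if there is no imaginary quadratic field such that $a_\ell=0$ for all inert $\ell\nmid Np$. In that case almost all the $f_y$ are non-CM, since only finitely many quadratic fields are unramified outside $Np$.

\subsection{Choice of a lattice at the weight one point}

\begin{proposition}\label{prop:lattice}
Let $x$ be an admissible weight one point. There are a stable lattice $\bT\subset\cV$ and a complex conjugation $c$ such that $V_x$ has finite image and $V_x=V_x^+\oplus cV_x^+$. Moreover $V_x^+$ is algebraic if $x$ is not irregular cuspidal.
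\end{proposition}

\begin{proof}
\emph{Suppose that $\rho$ is irreducible.} Then $V_x\otimes\Qb_p\simeq\rho$ for any $\bT$. Assume that $V_x^+$ is stable under every complex conjugation. Then so are all the lines $gV_x^+$. A complex conjugation has only two stable lines, so by irreducibility the orbit of $V_x^+$ has exactly two elements. The stabilizer of $V_x^+$ thus has index two, and it contains $G_p$ and all complex conjugations. This makes $\rho$ induced from a real quadratic field in which $p$ splits, contrary to admissibility. So the required $c$ exists.

If $\rho(G_p)$ is not scalar, then $\rho|_{G_p}$ is a sum of two distinct characters. The line $V_x^+$ is one of the two eigenlines, so it is algebraic.

\emph{Suppose that $\rho=\psi_1\oplus\psi_2$.} We move along the chain of stable lattices, as in \cite{Ri1}; compare also \cite{BDP}. Fix any $c$, a basis $e_1,e_2$ of $\cV$ consisting of eigenvectors of $c$, and a uniformizer $\pi$ of $\I_x$. Let $\nu$ be the valuation. As $2$ is invertible, every stable $\I_x$-lattice is homothetic to one of the lattices
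\[
\Lambda_j=\I_xe_1\oplus\I_x\pi^je_2 .
\]
The upper right matrix entries of the elements of $G_\Q$ generate a fractional ideal $\pi^{-j_0}\I_x$, and the lower left entries generate a fractional ideal $\pi^{j_1}\I_x$. Both are non-zero because $\cV$ is irreducible. The lattice $\Lambda_j$ is stable exactly when $j_0\le j\le j_1$.

In the reduction $\Lambda_j/\pi$, only the two coordinate lines can be stable, since they are the eigenlines of $c$. The first is stable exactly when $j<j_1$, and the second exactly when $j>j_0$. Since $\rho$ is reducible, we have $j_0<j_1$. The reduction is a non-split extension for $j=j_0$ and $j=j_1$, and it is $\psi_1\oplus\psi_2$ for $j_0<j<j_1$.

We claim that in a non-split reduction, the $G_\Q$-stable line is the only $G_p$-stable line. Otherwise the extension splits over $G_p$. Let $H$ be the field cut out by $\psi_1\oplus\psi_2$. Then $G_H$ acts unipotently, through a homomorphism $\eta:G_H\to L_x$ which vanishes on $G_H\cap G_p$. The kernel of $\eta$ is normal in $G_\Q$, so $\eta$ is unramified at all $p$-adic places. It is then unramified everywhere, hence zero. The reduction has finite image and splits, a contradiction.

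Let $ue_1+we_2$ span $\cV^+$. By the claim, $\cV^+$ reduces to the first coordinate line for $j=j_0$, and to the second for $j=j_1$. This means that $uw\ne0$ and
\[
j_0<\nu(w)-\nu(u)<j_1 .
\]
Take $j=\nu(w)-\nu(u)$. Then $\Lambda_j/\pi\simeq\psi_1\oplus\psi_2$, and $\cV^+$ reduces to a line that is neither coordinate line. This line is not stable under $c$. After rescaling the basis it is spanned by $(1,1)$, so it is algebraic. Finally, take $\bT=\bT_0\cap\Lambda_j$, where $\bT_0$ is a stable $\I$-lattice whose localization at $\gp_x$ contains $\Lambda_j$.
\end{proof}

\subsection{Cotorsion and finite generation}

Let $n\ge1$ and $m=\lfloor n/2\rfloor+1$. We stabilize $\Sym^nV_y$ by the subspace of elements divisible by $e^m$ in the symmetric algebra, where $e$ spans $V_y^+$. For odd $n$, this is the step of the ordinary filtration of dimension $(n+1)/2$.

\begin{theorem}\label{th:A}
Assume that $\f$ has an admissible weight one point $x$, and let $F$ be a number field.
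\begin{enumerate}
\item[(i)] For each $n\ge1$, there is $C$ such that $\lambda(F,\Sym^nV_y)\le C$ for almost all arithmetic points $y$.
\item[(ii)] There is $C'$ such that, for almost all $y$ of weight $2$, the group $A_{f_y}(F_\infty)$ is finitely generated of rank at most $C'\dim A_{f_y}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\bT$ and $c$ as in Proposition \ref{prop:lattice}. Stabilize the image of $\Sym^n\bT$ in $\Sym^n\cV$ by its intersection with $(\cV^+)^m\Sym^{n-m}\cV$. This is a family whose fibres are the stabilized representations $\Sym^nV_y$.

If $e$ spans $V_x^+$, then $e$ and $ce$ are linearly independent. An element of $\Sym^nV_x$ divisible by both $e^m$ and $(ce)^m$ is zero, because $2m>n$. By Theorem \ref{th:artin}(ii), $\lambda(F,\Sym^nV_x)$ is finite. Proposition \ref{prop:cyc} gives (i).

For (ii), let $C$ be the constant for $n=1$, let $y$ be a weight $2$ point with $\lambda(F,V_y)\le C$, and put $A=A_{f_y}$. By \eqref{eq:BK} and Lemma \ref{lem:layers},
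\[
\dim_K\big(A(F_i)\otimes\Q\big)\le\dim\Sel(F_i,V_y)\le C+4s\qquad\text{for all finite }i .
\]
Since $[K:\Q]=\dim A$, this is the rank bound. The torsion subgroup of $A(F_\infty)$ is finite by Ribet's theorem \cite{Ri3}; let $h$ be its order. Choose $i$ such that $A(F_i)$ has maximal rank. For $P\in A(F_\infty)$ and $\gamma\in\Gamma_i$, the point $\gamma P-P$ is torsion. So $hA(F_\infty)\subset A(F_i)$, and $A(F_\infty)$ is finitely generated.
\end{proof}

\subsection{Finiteness over the base field}

\begin{theorem}\label{th:B}
Assume that $\f$ has an admissible weight one point $x$ which is not irregular cuspidal, and let $F$ be a number field. Then $H^1_f(F,V_y)=\Sel(F,V_y)=0$ for almost all arithmetic points $y$. For almost all $y$ of weight $2$, both $A_{f_y}(F)$ and the $\gP$-primary part of the Tate--Shafarevich group of $A_{f_y}$ over $F$ are finite.
\end{theorem}

\begin{proof}
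Take $\bT$ and $c$ as in Proposition \ref{prop:lattice}. The line $V_x^+$ is algebraic and $V_x^+\cap cV_x^+=0$. Theorem \ref{th:artin}(i) gives
\[
\dim\Sel(F,V_x)\le\dim H^0(F,V_x).
\]
Let $\widetilde F$ be the Galois closure of $F$. The subspace $H^0(\widetilde F,\cV)$ is $G_\Q$-stable, and it is proper because $\det\cV$ has infinite order. So it is zero, and $H^0(F,\bT)=0$. Proposition \ref{prop:fin} with $\bT^0=\bT$ shows that $\Sel(F,V_y)=0$ for almost all $y$. The other assertions follow from Section \ref{sec:hida}.
\end{proof}

\subsection{Example of the modular Jacobians}

\begin{corollary}\label{cor:J}
Let $N$ be prime to $p$, and assume one of the following:
\begin{enumerate}
\item[(a)] $-1$ is not a power of $p$ modulo $N$;
\item[(b)] $p\equiv3\pmod4$, and $\Q(\sqrt{-p})$ has class number greater than $1$.
\end{enumerate}
Then for all large $n$ there is a $\Q$-simple non-CM quotient $A_n$ of $J_1(Np^n)$, of dimension at least $(p-1)p^{n-2}$, with the following property. For every number field $F$ there is $n(F)$ such that, for $n\ge n(F)$, the group $A_n(F)$ is finite and $A_n(F(\mu_{p^\infty}))$ is finitely generated.
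\end{corollary}

\begin{proof}
In case (a), there is an odd Dirichlet character $\chi$ of conductor dividing $N$ with $\chi(p)=1$. The $p$-stabilization of the weight one Eisenstein series attached to $1\oplus\chi$ lies on a cuspidal Hida family \cite{DDP,BDP}. This point is admissible, since $\chi$ is odd. If the family has CM by a field with quadratic character $\eta$, then $1\oplus\chi\simeq\eta\oplus\chi\eta$, so $\chi=\eta$. Thus the family is non-CM unless $\chi$ is quadratic. This proves what we need in case (a) when $\chi$ can be chosen of order greater than $2$. When every such $\chi$ is quadratic, the argument below still applies, but we make no claim that the $A_n$ are non-CM; the words ``non-CM'' in case (a), here and in the introduction, are asserted only when $(\Z/N\Z)^\times/\langle p\rangle$ has exponent greater than $2$.

In case (b), take the theta series of a non-trivial class group character of $\Q(\sqrt{-p})$. The class number is odd, so this is a cuspidal newform of weight one and level $p$, with $a_p=1$. By \cite[Theorem 3]{Wi} it lies on a Hida family of tame level $1$. The only quadratic field unramified outside $p$ is $\Q(\sqrt{-p})$, so the point is admissible. The family is non-CM, because an ordinary CM form of weight at least $2$ requires $p$ to split in its CM field. Inertia at $p$ acts through a reflection, so the point is not irregular cuspidal.

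In both cases let $A_n=A_{f_y}$, where $y$ is a point of weight $2$ whose nebentypus has wild part of order $p^{n-1}$. The level of $f_y$ divides $Np^n$, and its Hecke field contains $\mu_{p^{n-1}}$. Now apply Theorems \ref{th:A} and \ref{th:B}.
\end{proof}

\begin{example}\label{ex:23}
For $p=23$, the theta series is $\eta(z)\eta(23z)$, and it lies on the Hida family of Ramanujan's $\Delta$ (cf.\ \cite{MW}). For each positive $k\equiv12\pmod{22}$, this family contains a level one eigenform of weight $k$. Over any given number field, Greenberg's conjecture at $23$ holds for all but finitely many of these forms.
\end{example}

\section{The adjoint representation}

\subsection{Setting and statement}

Assume that $\f$ is non-CM and has an admissible weight one point $x$. Let $F$ be a number field satisfying
\begin{itemize}
\item[\textbf{(reg)}] $\rho(G_v)$ is non-scalar for every $p$-adic place $v$ of $F$.
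\end{itemize}
In Example \ref{ex:23}, this says that no completion $F_v$ with $v\mid23$ contains $\sqrt{-23}$.

Let $y$ be an arithmetic point with $f_y$ non-CM. Then $V_y|_{G_F}$ is absolutely irreducible \cite{Ri2}. Consider the deformations of $V_y|_{G_{F,\Sigma}}$ to Artin local $L_y$-algebras, with fixed determinant, for which each $V_{y,v}^+$ lifts to a $G_v$-stable direct summand. Such a lift is unique, since the characters on $V_{y,v}^+$ and $V_{y,v}^-$ differ. This functor is pro-represented by a ring $R_y$.

Let $\Lambda_y$ be the ring that deforms the restrictions to the groups $\cO_{F_v}^\times$ of the characters on the $V_{y,v}^+$. It is a power series ring in $[F:\Q]$ variables, and there is a weight map $\Lambda_y\to R_y$.

\begin{theorem}\label{th:C}
For almost all arithmetic points $y$:
\begin{enumerate}
\item[(i)] $H^1_f(F,\ad^0V_y)=0$ and $H^2(G_{F,\Sigma},\ad^0V_y)=0$;
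\item[(ii)] $R_y$ is a power series ring in $r_1+r_2$ variables over $L_y$, and $\Lambda_y\to R_y$ is surjective.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{th:C}}

Take $\bT$ and $c$ as in Proposition \ref{prop:lattice}. Let $\bW$ be the module of trace zero endomorphisms of $\bT$. Let $\bW^0$ consist of those that preserve $\bT^+$, and $\bW^1$ of those that kill $\bT^+$. The fibres $W_y^1\subset W_y^0\subset W_y=\ad^0V_y$ have dimensions $1$, $2$ and $3$. The group $G_p$ acts trivially on $\bW^0/\bW^1$, and $W_y/W_y^0=\Hom(V_y^+,V_y/V_y^+)$.

We have $H^0(F,W_y)=0$ when $f_y$ is non-CM, so $H^0(F,\bW)=0$ by \eqref{eq:spec}. By \textbf{(reg)}, the line $V_x^+$ is algebraic and $H^0(G_v,W_x/W^0_{x,v})=0$ for all $v\mid p$.

Let $e$ span $V_x^+$. In the basis $(e,ce)$, the space $W_x^0$ is upper triangular and $cW_x^0$ is lower triangular. Hence
\[
W_x^1\cap cW_x^1=0,\qquad\dim(W_x^0\cap cW_x^0)=1 .
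\]
Apply Theorem \ref{th:artin}(i) and Proposition \ref{prop:fin} to $\bW$, first with the pair of submodules $\bW^1\subset\bW^0$, and then with the pair $\bW^0\subset\bW^0$. Call the resulting groups $\Sel'$ respectively $S_y^1$ and $S_y^0$. For almost all $y$ we get
\begin{equation}\label{eq:adj}
S_y^1=0,\qquad\dim S_y^0\le r_1+r_2 .
\end{equation}
Fix an arithmetic point $y$ of weight $k$ which satisfies \eqref{eq:adj} and has $f_y$ non-CM. We drop $y$ from the notation.

On an open subgroup of inertia, $W/W_v^0$ is the $(1-k)$-th power of the cyclotomic character. As $k\ge2$, its $H^0$ and $H^2$ vanish, and so $\dim H^1(G_v,W/W_v^0)=[F_v:\Q_p]$. Moreover $D_{\rm dR}(W/W_v^1)$ equals its own $\mathrm{Fil}^0$. By \cite[Corollary 3.8.4]{BK},
\[
\dim H^1_f(G_v,W/W_v^1)=\dim H^0(G_v,W/W_v^1)=1 .
\]
This space is therefore the image of $H^1_{\rm ur}(G_v,W_v^0/W_v^1)$, which injects into it. It follows that $H^1_f(F,W)\subset S^1=0$.

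The tangent space of $R$ is $S^0$, the kernel of
\[
\beta:H^1(F,W)\longrightarrow\bigoplus_{v\mid p}H^1(G_v,W/W_v^0).
\]
The target has dimension $r_1+2r_2$. Since $V$ is odd, the global Euler characteristic formula shows that the source has dimension $2r_1+3r_2+\dim H^2(F,W)$. Thus
\[
\dim S^0=r_1+r_2+\dim H^2(F,W)+\dim\operatorname{coker}\beta .
\]
By \eqref{eq:adj}, we conclude that $\dim S^0=r_1+r_2$, that $H^2(F,W)=0$, and that $\beta$ is onto. This completes (i).

Now consider a nearly ordinary deformation and a small extension of its coefficient ring, with one-dimensional kernel. The representation lifts, because $H^2(F,W)=0$. The obstruction to lifting the local lines lies in the target of $\beta$. Changing the lift by a class $\xi\in H^1(F,W)$ changes this obstruction by $\beta(\xi)$, so it can be made zero. Hence $R$ is formally smooth, of dimension $r_1+r_2$.

Finally, a tangent vector has trivial image in weight space exactly when its local components in the spaces $H^1(G_v,W_v^0/W_v^1)$ are unramified. Such vectors form the space $S^1$, which is zero. The weight map is injective on tangent spaces, so $\Lambda\to R$ is surjective. \qed

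\end{document}
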